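\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmks}{Remarks}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ua}{u_{app}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The sharp range of scattering data]{Modified wave operators for a weak null quasilinear wave equation: the sharp range of scattering data}
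\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scattering data of the equation $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in three space dimensions, within the class of solutions that decay polynomially and are regular in coordinates adapted to their own light cones. A function $A(q,\omega)$ occurs if and only if it is a symbol of negative order in $q$ and $\inf GA>-2$, where $G(\omega)$ measures the failure of the null condition. The solutions are $C^\infty$, unique up to an explicit gauge freedom, and global when $A$ is small. Earlier constructions required small data decaying faster than $|q|^{-2}$ as $q\to-\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the problem of scattering from infinity for the scalar equation
\begin{equation}\label{qwe}
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0\qquad\text{in }\R^{1+3}_{t,x}.
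\end{equation}
The coefficients are smooth and symmetric, and $g^{\alpha\beta}(0)\partial_\alpha\partial_\beta=\Box=\partial_t^2-\Delta$. Writing $g_u=dg/du$, we set
\[
G(\omega)=g_u^{\alpha\beta}(0)\widehat\omega_\alpha\widehat\omega_\beta,\qquad \widehat\omega=(-1,\omega),\quad \omega\in\Sp .
\]
The null condition holds exactly when $G\equiv0$.

Small $C_c^\infty$ Cauchy data for \eqref{qwe} give global solutions. This is due to Lindblad \cite{L2}, after special cases treated in \cite{L1,A2}. In general these solutions do not behave like free waves, because their light cones drift away from the Minkowski cones. Yu \cite{Y1} introduced a notion of scattering data $A(q,\omega)$ that accounts for the drift. He proved that every sufficiently small multiple of a $C_c^\infty$ function is the scattering data of a global solution.

Our aim is to find all the scattering data that occur. Two conditions turn out to be necessary and sufficient: $A$ must decay in $q$ at some polynomial rate, however slow, and $GA$ must stay above $-2$.

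\subsection{Background}
Equation \eqref{qwe} is a basic example for the weak null condition of Lindblad and Rodnianski \cite{LR}, which is defined through H\"ormander's asymptotic equations \cite{H}. Deng and Pusateri \cite{DP} used those equations to describe small solutions near the light cone. Lindblad and Schlue \cite{LS1,LS2} solved the backward problem for semilinear models. Kadar and Kehrberger \cite{KK} developed a scattering theory for quasilinear equations near spacelike infinity.

To our knowledge, the best previous result on wave operators for \eqref{qwe} is Yu's extension \cite[Corollary 8.1]{Y2} of \cite{Y1}. It assumes symbol bounds of the form
\begin{equation}\label{old}
|\partial_q^j\partial_\omega^cA|\lesssim\lra{q}^{-\gamma_\pm-j}\quad\text{for }\pm q\geq0,\qquad \gamma_->2,\quad\gamma_+>1,
\end{equation}
and gives a $C^N$ solution with data $\eps A$, for $\eps$ small depending on $A$ and $N$. In \cite[Remark 1.1]{Y2} Yu asks whether the decay can be relaxed, for instance to $\gamma_->1$.

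The forward problem shows why this matters. Lindblad's solutions have scattering data of size $\lra{q}^{-1+C\eps}$ \cite{Y3}. If $G\not\equiv0$, the data of a nonzero such solution cannot decay appreciably faster \cite{Y4}; see also Luk, Oh and Yu \cite{LOY}. So the decay produced by the forward problem lies outside the range \eqref{old}.

\subsection{Asymptotic equations}
Let $r=|x|$ and $\omega=x/r$. We label the outgoing light cones of $g(u)$ by a function $q$, and use $\tau=r-q$ as the time coordinate. Thus
\begin{equation}\label{coord}
(t,x)=\Phi(\tau,x)=(\tau+h(\tau,x),x),\qquad J=1+h_\tau=-1/q_t,\qquad P=u_t\circ\Phi .
\end{equation}
To leading order, along the curves on which $(q,\omega)$ is constant,
\[
\partial_r(rP)=0,\qquad 2\partial_r\ln J=GP .
\]
This is the geometric reduced system of \cite{Y1}, where the unknown $\mu$ is approximately $-2/J$. After a relabelling of the cones, its solutions are
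\begin{equation}\label{lambda}
P=-A/r,\qquad J=r^{\lambda},\qquad \lambda(q,\omega):=-\tfrac12G(\omega)A(q,\omega).
\end{equation}
Up to this relabelling, our $A$ is the function $\eps A$ of \cite{Y1}.

Two difficulties are visible here. First, $\partial_\tau(u\circ\Phi)=JP\approx-Ar^{\lambda-1}$, so large values of $\lambda$ destroy the decay of $u$. Second, if $A$ decays like $|q|^{-\gamma}$ with $\gamma<1$, then $u$ is of size $t^{-\gamma}$ and the cones are displaced by $t^{1-\gamma}$. The reduced system alone then no longer locates the cones.

\subsection{The main result}
Let $Z$ range over the translations, rotations, boosts and the scaling field of the coordinates $(\tau,x)$. Put
\[
q=r-\tau,\qquad\rho=2+2\tau+r,\qquad\K=\{|q|\leq r/2\}.
\]
We write $f\in S^{a,b}$ if, for $\tau\geq0$ and $\rho$ large, $f$ is smooth and
\[
|Z^If|\leq C_I\rho^a\lra{q}^b(\ln\rho)^{C_I}\qquad\text{for all }I.
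\]
For functions defined only in $\K$ we write $S^{a,b}(\K)$. We set $S^a=S^{a,0}$ and $S^{-\infty}=\bigcap_aS^a$.

Let $\A^\gamma$ be the set of $A\in C^\infty(\R\times\Sp)$ such that
\[
|\partial_q^j\partial_\omega^cA|\leq C_{j,c}\lra{q}^{-\gamma-j}(\ln(2+|q|))^{C_{j,c}}\qquad\text{for all }j,c .
\]
With $\lambda$ as in \eqref{lambda}, let $\Lambda=\sup\lambda$. Note that $\Lambda\geq0$ if $A$ decays.

\begin{defn}
Let $0<\sigma\leq1$. Let $u$ be a smooth solution of \eqref{qwe} in $\{t\geq0\}$ outside a compact set, and let $h\in S^{1-\sigma}(\K)$ satisfy $J>0$. In the notation \eqref{coord}, the pair $(u,h)$ is a \emph{regular solution of order $\sigma$} if the following hold.
\begin{enumerate}[(a)]
\item $u\circ\Phi\in S^{-\sigma}(\K)$. In the region $|r-t|\geq r/4$, $u$ itself is in $S^{-\sigma}$, with $t$ in place of $\tau$.
\item $P\in S^{-1}(\K)$ and $\ln J\in S^0(\K)$.
\item $q$ is an optical function to infinite order: $(g^{\alpha\beta}(u)q_\alpha q_\beta)\circ\Phi\in S^{-\infty}(\K)$.
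\end{enumerate}
It has \emph{scattering data} $A$ if $rP\to-A$ and $r^{-\lambda}J\to1$ as $r\to\infty$, for each fixed $(q,\omega)$.
\end{defn}

These are the limits by which scattering data are defined in \cite{Y3}. The second one fixes the labelling of the cones up to $q\mapsto q+f(\omega)$.

\begin{thm}\label{main}
Let $0<\sigma\leq1$. A function $A$ is the scattering data of a regular solution of order $\sigma$ if and only if
\begin{equation}\label{cond}
A\in\A^\sigma\qquad\text{and}\qquad\Lambda\leq1-\sigma .
\end{equation}
Under \eqref{cond}, the following hold.
\begin{enumerate}[\normalfont(i)]
\item Every regular solution with data $A$ has order $\sigma$, and satisfies
\begin{equation}\label{asym}
rP+A\in S^{-\sigma}(\K),\qquad\ln J-\lambda\ln r\in S^{-\sigma}(\K).
\end{equation}
\item If $(u,h)$ and $(u',h')$ are regular solutions with data $A$, then there is $f\in C^\infty(\Sp)$ such that $h'-h\to f(\omega)$ in $\K$ as $r\to\infty$. If $f=0$, then $u'=u$ outside a compact set. Given $(u,h)$, every $f\in C^\infty(\Sp)$ occurs.
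\end{enumerate}
Finally, let $\gamma>0$ and let $A\in\A^\gamma$ be arbitrary. For all sufficiently small $\eps>0$ there is a regular solution with data $\eps A$ that is $C^\infty$ and solves \eqref{qwe} in all of $\{t\geq0\}$. It satisfies $|\partial u|\lesssim\eps(1+t+r)^{-1}$.
\end{thm}

When $A$ is integrable in $q$, the function $f$ can be fixed canonically, and the asymptotic profile is the explicit one of \cite{Y1,Y2}.

\begin{thm}\label{short}
Let $1<\gamma\leq2$, $A\in\A^\gamma$ and $\Lambda<1/2$. Set $\nu=\min\{\gamma,2-2\Lambda\}$ and
\[
U=\int_{-\infty}^qA(p,\omega)r^{\lambda(p,\omega)}\,dp,\qquad H=-\int_{-\infty}^q\big(r^{\lambda(p,\omega)}-1\big)\,dp .
\]
There is a regular solution with data $A$ such that $h-H\to0$ for each fixed $(q,\omega)$, and $u$ is unique outside a compact set. In $\K$ it satisfies
\[
u\circ\Phi-U/r\in S^{-\nu}+S^{\Lambda-2,1},\qquad h-H\in S^{1-\nu}+S^{\Lambda-1,1}.
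\]
For the data $\eps A$ with $\eps$ small, this solution extends to all of $\{t\geq0\}$.
\end{thm}

\begin{rmks}
(1) Taking the union over $\sigma$, the scattering data of regular solutions are exactly the symbols of negative order with $\inf GA>-2$. No upper bound on $GA$ and no smallness of the derivatives of $A$ is needed. For small data, the range \eqref{old} is replaced by $\gamma_\pm>0$, and the threshold for $\eps$ no longer depends on a number of derivatives.

(2) The constant $-2$ does not come from our definition of regularity. Suppose that the two limits defining the scattering data hold uniformly near a point $(q,\omega)$ where $GA<-2$. Then $\partial_\tau(u\circ\Phi)=-(1+o(1))Ar^{\lambda-1}$ tends to infinity with a fixed sign on an interval of values of $q$. Hence $u$ is unbounded.

(3) The function $f$ in (ii) is the usual freedom in the choice of a modifier in long range scattering. Any rule that fixes $h$ up to $o(1)$ defines a modified wave operator $A\mapsto u$. Finitely many steps of the iteration in Section \ref{sec4} provide such a rule.

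(4) Theorem \ref{short} answers the question of \cite{Y2} for equation \eqref{qwe}, with the profile written in the coordinates $(q,x)$. For $A\in C_c^\infty$ and bounded $q$, the remainder is $r^{-2+2\Lambda}$ up to logarithms. The bound in \cite{Y1} is $t^{-3/2+C\eps}$.

(5) We do not prove that every solution with small Cauchy data is regular. The decay found in \cite{Y3} lies in our range, but for a fixed $\eps$ only finitely many derivatives of the scattering data are controlled there. So we do not claim that the forward and backward maps are inverse to each other.
\end{rmks}

\subsection{Idea of the proof}
We treat $h$ as an unknown on the same footing as $u$, and work in the coordinates $(\tau,x)$. Optical coordinates and the density $J$ are familiar from the theory of shock formation \cite{C}. In these coordinates a derivative of $r^\lambda$ costs only a logarithm, whereas in Cartesian coordinates it costs a power of $t$. Moreover, if the equations are written for $P$ and $\ln J$, the factor $J^{-1}$ multiplies only the error in the eikonal equation. This is why $GA$ may be large and positive.

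We split $u\circ\Phi=\psi+\zeta$, where $\psi_\tau=P$. The system then becomes a flat wave equation for $\psi$ and two transport equations, up to terms that gain a factor $\rho^{-\sigma/2}$. Iteration gives a solution to infinite order and shows that it is unique up to $f$. Successive approximation of a long range correction is a classical device; Ginibre and Velo \cite{GV} used it to reach all decay exponents for Hartree equations. Our function spaces are conormal spaces of the kind used in \cite{HV} and \cite{Y1}.

The remaining error decays faster than every power. To remove it we can afford an energy estimate with any fixed polynomial loss, so no smallness is needed. The weight in that estimate and the accompanying Poincar\'e inequality are adapted from Alinhac \cite{A1,A2}, Lindblad \cite{L2} and Yu \cite{Y1}.

\section{Preliminaries}

\subsection{Notations}
Only small values of $u$ matter, so we divide \eqref{qwe} by $g^{00}$ and assume $g^{00}=1$. This does not change $G$. We write $g(\xi,\xi')=g^{\alpha\beta}\xi_\alpha\xi'_\beta$. Repeated Latin indices are summed from $1$ to $3$.

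Until Section \ref{sec43}, functions are defined only for large $\rho$, and we identify two functions that agree for large $\rho$. In the coordinates $(\tau,x)$, let
\[
D_i=\partial_i+\omega_i\partial_\tau,\qquad D_r=\omega_iD_i,\qquad\Oc=\{|q|\geq r/8\}.
\]
In the coordinates $(q,x)$ we have $D_i=\partial_{x_i}$ and $\partial_\tau=-\partial_q$, so these fields commute. With $\Box=\partial_\tau^2-\Delta$,
\begin{equation}\label{box}
\Box\psi=\frac2rD_r(r\psi_\tau)-D_iD_i\psi .
\end{equation}

\subsection{Function spaces}
The scaling field, the rotations and the boosts are
\[
rD_r-q\partial_\tau,\qquad x_iD_j-x_jD_i,\qquad\tau D_i+q\omega_i\partial_\tau .
\]
It follows that in $\K$ the classes $S^{a,b}$ can equally be defined with the fields $rD_i$ and $\lra q\partial_\tau$. In $\Oc$ we have $\lra q\sim\rho$, and they can be defined with $\rho\partial$. There $S^{a,b}=S^{a+b}$ is an ordinary symbol class.

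\begin{lem}\label{calc}
The following hold.
\begin{enumerate}[\normalfont(a)]
\item $S^{a,b}S^{a',b'}\subset S^{a+a',b+b'}$, and $S^{a,b}\subset S^{a+c,b-c}$ for $c\geq0$. Also $\partial S^{a,b}\subset S^{a,b-1}$ and $D_iS^{a,b}(\K)\subset S^{a-1,b}(\K)$.
\item If $f\in S^{a,b}(\K)$ and $b\geq-1$, then $\int_r^\tau f(\tau',x)\,d\tau'\in S^{a,b+1}(\K)$.
\item If $f\in S^{-1-a,b}(\K)$ and $a>0$, then $D_rF=f$ has a solution $F\in S^{-a,b}(\K)$. Any other solution differs from it by a function of $(q,\omega)$.
\item There is a linear extension operator $\Ext:S^a(\K)\to S^a$, independent of $a$, with values supported in $|q|\leq3r/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the description above and $\lra q\lesssim\rho$. In (b) the integral is $-\int_0^qf\,dp$ at fixed $x$, and it commutes with $rD_i$. In (c), integrate from $r=\infty$ at fixed $(q,\omega)$. For (d), apply Seeley's operator \cite{Se}, which extends smooth functions across the endpoint of an interval and is bounded on every $C^k$. We use it in the variable $q/r$ at fixed $x$, near each endpoint $\pm1/2$. It involves only values of $f$ in $\Oc$.
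\end{proof}

We also use the following consequence of the chain rule. Let $F(\omega,y)$ be smooth and let $y,y'\in S^{-\sigma}(\K)$. Then $F(\omega,y)-F(\omega,y')\in(y-y')S^0$. If $F$ vanishes to second order at $y=0$, the difference lies in $(y-y')S^{-\sigma}$.

\subsection{The advanced solution}
Define
\[
\Box^{-1}F(\tau,x)=\frac1{4\pi}\int_0^\infty\int_{\Sp}F(\tau+s,x+sy)\,s\,dy\,ds .
\]

\begin{lem}\label{adv}
Let $a>0$, $0\leq b\leq1$ and $F\in S^{-2-a,-b}$. Then $\psi=\Box^{-1}F$ solves $\Box\psi=F$, and
\[
\psi\in S^{-a-b},\qquad\partial\psi\in S^{-1-a,-b}.
\]
The first bound holds in $\{q\leq0\}$ if the bound on $F$ holds there. Moreover, if $\psi\in S^{-a}$, $\partial\psi\in S^{-1-a}$ and $\Box\psi=0$, then $\psi=0$.
\end{lem}

\begin{proof}
Let $\rho'$ and $q'$ be the values of $\rho$ and $q$ at $(\tau+s,x+sy)$. Then $\rho+s\leq\rho'\leq\rho+3s$ and $q-2r\leq q'\leq q$. We claim that
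\[
s\int_{\Sp}\lra{q'}^{-b}\,dy\lesssim(\rho+s)\rho^{-b}\ln\rho .
\]
If $r\leq\tau/2$, this holds because $|q'|\gtrsim\rho$. Otherwise $r\sim\rho$, and the left side equals
\[
\frac{2\pi}{r}\int_{|r-s|}^{r+s}\lra{r'-\tau-s}^{-b}r'\,dr'\leq\frac{2\pi(r+s)}{r}\int_{q-2r}^q\lra p^{-b}\,dp ,
\]
which gives the claim. Integrating in $s$, we find $|\psi|\lesssim\rho^{-a-b}(\ln\rho)^C$. By Poincar\'e invariance and homogeneity, $Z\Box^{-1}F=\Box^{-1}(Z+c_Z)F$ for a constant $c_Z$. Hence $\psi\in S^{-a-b}$. Only points with $q'\leq q$ were used.

Since $\partial F\in S^{-2-a,-1}$, the case $b=1$ gives $\partial\psi\in S^{-1-a}$. In particular $r\psi_\tau\to0$. By \eqref{box}, $D_r(r\psi_\tau)\in S^{-1-a,-b}(\K)$, so Lemma \ref{calc}(c) gives $\psi_\tau\in S^{-1-a,-b}(\K)$. The derivatives $D_i\psi$ in $\K$, and all first derivatives in $\Oc$, lie in $S^{-1-a-b}$. This proves the bound on $\partial\psi$.

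For the last statement, write $\psi(\tau,x)$ by Kirchhoff's formula in terms of the data at time $\tau+s$, and let $s\to\infty$.
\end{proof}

\section{The derivation of the asymptotic equations}\label{sec3}

\subsection{Exact equations}
Let $u$ be any smooth function and let $\Phi$ be as in \eqref{coord}, with $J>0$. Put
\[
\phi=u\circ\Phi,\qquad\ell=\ln J,\qquad Q=(g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u)\circ\Phi .
\]
Then $\phi_\tau=JP$. In $\K$, let $\theta_i=D_it=\omega_i+D_ih$ and $n=(-1,\theta)$, so that $dq=J^{-1}n$. Let $E=g(n,n)$, where $g=g(\phi)$.

The Cartesian derivatives are $\partial_t=J^{-1}\partial_\tau$ and $D_i-\theta_i\partial_t$. Therefore
\begin{equation}\label{hess}
\begin{aligned}
u_i&=D_i\phi-\theta_iP,\qquad u_{tt}=J^{-1}P_\tau,\qquad u_{ti}=D_iP-\theta_iJ^{-1}P_\tau,\\
u_{ij}&=D_iD_j\phi-(D_i\theta_j)P-\theta_iD_jP-\theta_jD_iP+\theta_i\theta_jJ^{-1}P_\tau .
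\end{aligned}
\end{equation}
Define
\[
B^i=g^{0i}-g^{ij}\theta_j-\omega_i,\qquad B^0=-(g^{ij}+\delta^{ij})D_i\omega_j-g^{ij}D_iD_jh .
\]
We contract \eqref{hess} with $g$, differentiate $E$ using $\partial_\tau\theta_i=JD_i\ell$, and expand $E$ in $(\phi,Dh)$. This gives, in turn,
\begin{align}
Q-EJ^{-1}P_\tau&=\frac2rD_r(rP)-D_iD_i\phi+N_1,\label{e1}\\
-J^{-1}E_\tau&=2D_r\ell-GP+N_2,\label{e2}\\
-E&=2D_rh-G\phi+N_3,\label{e3}
\end{align}
where
\begin{align*}
N_1&=2B^iD_iP+B^0P+(g^{ij}+\delta^{ij})D_iD_j\phi,\\
N_2&=2B^iD_i\ell-(g_u(n,n)-G)P .
\end{align*}
The term $N_3$ is a smooth function of $(\omega,\phi,Dh)$ that vanishes to second order at $(\phi,Dh)=0$. The coefficients $B^i$, $g^{ij}+\delta^{ij}$ and $g_u(n,n)-G$ are smooth functions of the same arguments and vanish to first order. Thus, if $\phi\in S^{-\sigma}$ and $h\in S^{1-\sigma}$, these coefficients lie in $S^{-\sigma}$, and $B^0\in S^{-1-\sigma}$.

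Away from the cone we need only the chain rule. In $\Oc$ we have $\partial h\in S^{-\sigma}$, and schematically
\begin{equation}\label{e4}
Q=\Box\phi+\Gamma_1(\phi,\partial h)\,\partial^2\phi+\Gamma_2(\phi,\partial h)\,\partial^2h\,\partial\phi,
\end{equation}
with $\Gamma_1,\Gamma_2$ smooth and $\Gamma_1(0)=0$. In $\Oc$ the map $\Phi$ differs from the identity by a symbol of order $1-\sigma$. So composition with $\Phi$ or $\Phi^{-1}$ preserves the classes $S^a$ away from the cone.

\subsection{Necessary conditions}

\begin{prop}\label{nec}
A regular solution of order $\sigma$ with scattering data $A$ satisfies \eqref{cond} and \eqref{asym}.
\end{prop}

\begin{proof}
We have $Q=0$ and $J-1=h_\tau\in S^{1-\sigma,-1}$. Also $E=J^2e$ with $e\in S^{-\infty}$, by (c) of the definition. So the left sides of \eqref{e1}--\eqref{e3} lie in $S^{-\infty}$. By (a) and (b) of the definition, $N_1\in S^{-2-\sigma}$ and $N_2\in S^{-1-\sigma}$.

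Equation \eqref{e1} gives $D_r(rP)\in S^{-1-\sigma}$. Hence $A$ is smooth and $rP+A\in S^{-\sigma}$, by Lemma \ref{calc}(c). Then \eqref{e2} gives $D_r(\ell-\lambda\ln r)\in S^{-1-\sigma}$, and \eqref{asym} follows.

In $\K\cap\Oc$ we have $J-1\in S^{-\sigma}$, and so $rP=r\phi_\tau/J\in S^{-\sigma}$. Thus $A\in S^{-\sigma}$ there. Evaluating at $r=3|q|$ shows that $A\in\A^\sigma$. Finally, at fixed $(q,\omega)$ we have $r^\lambda\sim J\lesssim r^{1-\sigma}(\ln r)^C$. Hence $\Lambda\leq1-\sigma$.
\end{proof}

\section{The asymptotic profile and the approximate solution}\label{sec4}

In Sections \ref{sec4}--\ref{sec6} we fix $\sigma$ and $A$ satisfying \eqref{cond}, and put $\delta=\sigma/2$.

\subsection{Profiles}
For $a\geq\sigma$, let $\X^a$ be the space of triples $(\psi,\ell,\eta)$ with
\[
\psi\in S^{-a},\quad\psi_\tau\in S^{-1-a+\delta,-\delta}(\K),\quad\ell\in S^{-a+\delta,-\delta}(\K),\quad\eta=\eta(x)\in S^{1-a}(\K).
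\]
Let
\[
\Y^a=S^{-2-a+\delta,-\delta}\times S^{-1-a+\delta,-\delta}(\K)\times S^{-a}(\K),
\]
where the last factor consists of functions of $x$ alone. We write $\X^\infty$ and $\Y^\infty$ for the intersections over $a$. A \emph{profile} is an element of $X_0+\X^\sigma$, where
\[
X_0=\Big(\Ext\Big(\frac1r\int_0^qA(p,\omega)\,dp\Big),\ \lambda\ln r,\ 0\Big).
\]
For a profile $X=(\psi,\ell,\eta)$ we define, in $\K$,
\begin{equation}\label{derived}
P=\psi_\tau,\qquad J=e^\ell,\qquad h=\eta+\int_r^\tau(J-1)\,d\tau',\qquad\zeta=\int_r^\tau(J-1)P\,d\tau' .
\end{equation}
We extend $h$ and $\zeta$ by $\Ext$, and set $\phi=\psi+\zeta$. In $\K$ we have $1+h_\tau=J$ and $\phi_\tau=JP$. So the notation agrees with Section \ref{sec3} for $u=\phi\circ\Phi^{-1}$. When two profiles are compared, a dot denotes the difference of the corresponding quantities.

\begin{lem}\label{bounds}
Every profile satisfies $h\in S^{1-\sigma}$ and $\psi,\zeta,\phi\in S^{-\sigma}$. In $\K$,
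\[
P\in S^{-1,-\sigma},\qquad\ell\in S^{0,-\sigma},\qquad J-1\in S^{1-\sigma,-1},
\]
and $J^{-1}\in S^C$ for some $C$. If two profiles differ by $\dot X\in\X^a$, then
\[
\dot h\in S^{1-a},\qquad\dot\zeta\in S^{-a-\delta},\qquad\dot\phi\in S^{-a}.
\]
\end{lem}

\begin{proof}
The bounds on $\psi$, $P$ and $\ell$ follow from the definitions and Lemma \ref{calc}. Since $\ell-\lambda\ln r$ is bounded, $J\sim r^\lambda$, and the bound on $J^{-1}$ follows.

We have $|\lambda|\lesssim\lra q^{-\delta}$. So $r^\lambda$ is bounded when $\lra q^\delta\geq\ln r$. Elsewhere we use $\lambda\leq1-\sigma$. Together these give
\[
J\lesssim1+r^{1-\sigma}\lra q^{-1}(\ln r)^{1/\delta}.
\]
By the chain rule, $|Z^I(J-1)|\lesssim(1+J)\lra q^{-\sigma}(\ln\rho)^{C_I}$. As $S^{0,-\sigma}\subset S^{1-\sigma,-1}$, we obtain $J-1\in S^{1-\sigma,-1}$. Lemma \ref{calc}(b) now gives the bounds on $h$ and $\zeta$.

For differences, the segment between two profiles consists of profiles. Hence
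\[
\dot J\in\dot\ell\,(S^0+S^{1-\sigma,-1})\subset S^{-a+\delta,-\delta}+S^{1-a-\delta,-1}\subset S^{1-a,-1},
\]
and $\dot h\in S^{1-a}$. Next, $\dot\zeta_\tau$ is the sum of a term $\dot JP$ and a term $(J-1)\dot P$. Using $P\in S^{-1,-\delta}$ and $2\delta\leq1$, we find
\[
\dot JP\in S^{-1-a+\delta,-2\delta}+S^{-a-\delta,-1}\subset S^{-a-\delta,-1},\qquad(J-1)\dot P\in S^{-a-\delta,-1}.
\]
So $\dot\zeta\in S^{-a-\delta}$.
\end{proof}

\subsection{Formal solutions}
Fix a smooth cutoff $\chi(q/r)$ that is supported in $\K$ and equals $1$ for $|q|\leq r/4$. The residual of a profile is
\[
\Res(X)=\big(Q-\chi EJ^{-1}P_\tau,\ -J^{-1}E_\tau,\ -E|_{q=0}\big).
\]
We call $X$ a \emph{formal solution} if $\Res(X)\in\Y^\infty$. The leading part of $\Res$ is the linear operator
\[
L(\psi,\ell,\eta)=\big(\Box\psi,\ 2D_r\ell-G\psi_\tau,\ 2\partial_r\eta-G\psi|_{q=0}\big).
\]
By \eqref{box}, $L$ maps $\X^a$ to $\Y^a$.

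\begin{lem}\label{gain}
We have $\Res(X_0)\in\Y^\sigma$. If two profiles satisfy $X'-X\in\X^a$ with $a\geq\sigma$, then
\[
\Res(X')-\Res(X)-L(X'-X)\in\Y^{a+\delta}.
\]
\end{lem}

\begin{proof}
On $q=0$ we have $\phi=\psi$ and $h=\eta$. So \eqref{box} and \eqref{e1}--\eqref{e3} give
\[
\Res(X)=LX+(F,\ N_2,\ N_3|_{q=0}),
\]
where
\[
F=\begin{cases}-D_iD_i\zeta+N_1&\text{for }|q|\leq r/4,\\ \Box\zeta+(Q-\Box\phi)-\chi EJ^{-1}P_\tau&\text{in }\Oc.\end{cases}
\]
By Lemma \ref{bounds} and \eqref{e4}, $F\in S^{-2-\sigma}$, $N_2\in S^{-1-\sigma}$ and $N_3\in S^{-2\sigma}$. For $X_0$ we have $rP=-A$ and $2D_r\ell=GP$ in $\K$. Hence $LX_0\in S^{-2-\sigma}\times\{0\}\times S^{-\sigma}$, and the first claim follows.

For the second claim we must show that
\[
\dot F\in S^{-2-a,-\delta},\qquad\dot N_2\in S^{-1-a,-\delta},\qquad\dot N_3\in S^{-a-\delta}.
\]
The differences of $B^i$, $g^{ij}$, $g_u(n,n)$ and $rB^0$ lie in $S^{-a}$. The terms of $\dot N_1$ are therefore of the types
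\[
S^{-a}\cdot S^{-2,-\sigma},\qquad S^{-\sigma}\cdot S^{-2-a+\delta,-\delta},\qquad S^{-2-a-\sigma}.
\]
The first two come from $B^iD_iP$ and $B^0P$, and the last from $(g^{ij}+\delta^{ij})D_iD_j\phi$. All three lie in $S^{-2-a,-\delta}$. So does $D_iD_i\dot\zeta\in S^{-2-a-\delta}$.

In $\Oc$ we have $\Box\dot\zeta\in S^{-2-a-\delta}$. The other terms of $F$ there are at least quadratic, by \eqref{e3} and \eqref{e4}, and their differences lie in $S^{-2-a-\sigma}$.

The terms of $\dot N_2$ are of the types $S^{-a}\cdot S^{-1,-\sigma}$ and $S^{-\sigma}\cdot S^{-1-a+\delta,-\delta}$, which lie in $S^{-1-a,-\delta}$. Finally, $\dot N_3\in S^{-a-\sigma}$.
\end{proof}

\begin{lem}\label{inv}
For $a\geq\sigma$, the map $L:\X^a\to\Y^a$ has a linear right inverse. Its kernel in $\X^\sigma$ is $\{(0,0,f(\omega)):f\in C^\infty(\Sp)\}$, which is contained in $\X^1$.
\end{lem}

\begin{proof}
Let $(Y_1,Y_2,Y_3)\in\Y^a$, and put $\psi=\Box^{-1}Y_1$. Lemma \ref{adv}, with exponents $(a-\delta,\delta)$, gives the required bounds on $\psi$ and $\psi_\tau$. Solve $2D_r\ell=Y_2+G\psi_\tau$ by Lemma \ref{calc}(c). Then solve $2\partial_r\eta=Y_3+G\psi|_{q=0}$, integrating from infinity if $a>1$, and from a fixed large radius if $a\leq1$.

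If $(\psi,\ell,\eta)\in\X^\sigma$ lies in the kernel, then $\partial\psi\in S^{-1-\delta}$, so $\psi=0$ by Lemma \ref{adv}. Then $D_r\ell=0$ and $\ell\to0$, so $\ell=0$. Finally $\partial_r\eta=0$.
\end{proof}

\begin{prop}\label{formal}
A formal solution exists. If $X$ is a formal solution and $f\in C^\infty(\Sp)$, there is a formal solution $X'$ with
\begin{equation}\label{compare}
X'-X-(0,0,f)\in\X^{1+\delta}.
\end{equation}
Conversely, any two formal solutions satisfy \eqref{compare} for some $f$. If $f=0$, then $X'-X\in\X^\infty$.
\end{prop}

\begin{proof}
Suppose that $X_1$ is a profile with $\Res(X_1)\in\Y^{a_1}$. Let $a_k=a_1+(k-1)\delta$, and define
\[
X_{k+1}=X_k-L^{-1}\Res(X_k),
\]
with $L^{-1}$ from Lemma \ref{inv}. By Lemma \ref{gain} and induction, $\Res(X_k)\in\Y^{a_k}$ and $X_{k+1}-X_k\in\X^{a_k}$.

We sum this sequence by Borel's method. Put $X_\infty=X_1+\sum_k\varphi_k(X_{k+1}-X_k)$, where $\varphi_k$ is a cutoff to the exterior of a ball of radius $T_k$. The ball is taken in $(\tau,x)$ for $\psi$ and $\ell$, and in $x$ for $\eta$. For $k\geq2$, choose $T_k$ so large that the $k$-th term is at most $2^{-k}$ in the seminorms of $\X^{a_{k-1}}$ with at most $k$ derivatives and no logarithms. Then $X_\infty-X_k\in\X^{a_k}$ for all $k$. By Lemma \ref{gain}, $\Res(X_\infty)\in\Y^\infty$.

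Taking $X_1=X_0$ and $a_1=\sigma$ gives a formal solution. For the second claim, take $X_1=X+(0,0,f)$. Lemma \ref{gain} with $a=1$ shows that we may take $a_1=1+\delta$.

Now let $X,X'$ be formal solutions and $\dot X=X'-X$. If $\dot X\in\X^a$, then $L\dot X\in\Y^{a+\delta}$ by Lemma \ref{gain}. Lemma \ref{inv} gives
\begin{equation}\label{step}
\dot X\in\X^{a+\delta}+\ker L .
\end{equation}
Since $\ker L\subset\X^1$, finitely many applications give $\dot X\in\X^1$. One more gives \eqref{compare}. If $f=0$, then $\dot\eta\to0$. So the kernel component in \eqref{step} vanishes at all later steps, and $\dot X\in\X^\infty$.
\end{proof}

\subsection{The approximate solution}\label{sec43}
Fix $c_0>0$ so small that $g(u)$ is close to $g(0)$ for $|u|\leq2c_0$. Let $X$ be a formal solution. Multiply $h$ by a cutoff in $r$, and $\phi$ by a cutoff in $\tau^2+r^2$, both with values in $[0,1]$ and vanishing on a large ball. Since $h$ is supported in $\tau\sim r$, both functions change only on a compact set.

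The new functions are smooth in all of $\{\tau\geq0\}$, and we may assume $|\phi|\leq c_0$. From now on $J=1+h_\tau$ everywhere. The cutoff of $h$ does not depend on $\tau$, so $J$ remains positive. Thus $\Phi$ is a diffeomorphism of the half space, and we define
\[
\ua=\phi\circ\Phi^{-1},\qquad R_{app}=g^{\alpha\beta}(\ua)\partial_\alpha\partial_\beta\ua .
\]
For the rest of this section and in Sections \ref{sec5} and \ref{sec6}, we regard $q$ and $J$ as functions of $(t,x)$, and $\partial$ denotes Cartesian derivatives. We replace $\rho$ by the comparable function $2+2t+r$. Let $\Sch$ be the Schwartz space of $\{t\geq0\}$, and put
\[
\varpi_1=\rho^{-1},\qquad\varpi_2=(J\lra q)^{-1},\qquad\varpi=\varpi_1+\varpi_2 .
\]

\begin{prop}\label{app}
We have $R_{app}\in\Sch$, and $E$ decays faster than every power of $\rho$ in $\K$. Each derivative of $\ua$ is polynomially bounded, and $J^{-1}\lesssim\rho^{m-2}$ for some $m\geq2$. Moreover,
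\begin{equation}\label{sharp}
|\partial\ua|\lesssim\rho^{-1},\qquad|\partial^2\ua|\lesssim\rho^{-1}\varpi,\qquad|\partial_\tau\ln J|\lesssim\lra q^{-1-\delta}\ln\rho .
\end{equation}
\end{prop}

\begin{proof}
Since $E_\tau$ and $E|_{q=0}$ lie in $S^{-\infty}$, so does $E$. As $J^{-1}\in S^C$, it follows that $Q\in S^{-\infty}$. A Cartesian derivative is a combination of $(\tau,x)$ derivatives with coefficients in $S^C$, for some $C$. This gives $R_{app}\in\Sch$ and the polynomial bounds.

In $\K$ we have $P+A/r\in S^{-1-\delta,-\delta}$ and $\ell-\lambda\ln r\in S^{-\delta,-\delta}$. These remainders gain a power of $\rho$, which absorbs their logarithms. Hence
\[
|P|+\rho|DP|+\lra q|P_\tau|\lesssim\rho^{-1},\qquad|\ell_\tau|\lesssim\lra q^{-1-\delta}\ln\rho ,
\]
and \eqref{sharp} follows from \eqref{hess}. In $\Oc$ it follows from $\phi\in S^{-\sigma}$ and $h\in S^{1-\sigma}$.
\end{proof}

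\begin{rmk}\label{unif}
Replace $A$ by $\eps A$ with $0<\eps\leq1$, keeping $\sigma$ fixed. Then $X_0$ and $\Res(X_0)$ are $O(\eps)$ in every seminorm. The difference estimates in Lemmas \ref{bounds} and \ref{gain} are linear in $\dot X$, with constants depending on finitely many seminorms of the profiles. The inverse in Lemma \ref{inv} is linear and bounded.

So all iterates are $O(\eps)$, and all cutoffs can be chosen independently of $\eps$. The constants in Proposition \ref{app} are uniform in $\eps$. Moreover $|\partial\ua|\lesssim\eps\rho^{-1}$, and $R_{app}=O(\eps)$ in $\Sch$. The same holds for the formal solution $X'$ constructed in \eqref{compare}, provided that $f=O(\eps)$ in $C^\infty(\Sp)$.
\end{rmk}

\section{Energy estimates and Poincar\'e's lemma}\label{sec5}

Let $\varsigma(q)=\int_{-\infty}^q\lra p^{-1-\delta}\,dp$, which is bounded. We use the locally Lipschitz weight
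\[
w=\rho^{M-K\varsigma(q)}e^{-K\arsinh q}.
\]
It satisfies
\begin{equation}\label{dw}
d\ln w=(M-K\varsigma)\frac{d\rho}{\rho}-K\kappa\,dq,\qquad\kappa:=\lra q^{-1-\delta}\ln\rho+\lra q^{-1}.
\end{equation}
By \eqref{sharp} we can fix $K$ so that $K\kappa\geq|\partial_\tau\ln J|+2\lra q^{-1}$. We always take $M\geq2K\sup\varsigma+8$. The constants in this section do not depend on $M$. In particular, there is a fixed $m'$ with
\begin{equation}\label{wsize}
\rho^{M-m'}\lesssim w\lesssim\rho^{M+m'}.
\end{equation}
Double integrals are taken over $\{t\geq t_0\}$, where $t_0\geq0$ is arbitrary.

\begin{lem}\label{poin}
For $z\in\Sch$ we have $\iint w\rho^{-1}\varpi^2z^2\leq16\iint w\rho^{-1}z_t^2$.
\end{lem}

\begin{proof}
Let $W=w/\rho$. Since $q_t=-1/J$, \eqref{dw} gives $\partial_t\ln W\geq(M-2)/\rho+K\kappa/J$. Also
\[
\partial_t\ln\varpi_1=-2/\rho,\qquad\partial_t\ln\varpi_2\geq-J^{-1}\big(|\partial_\tau\ln J|+\lra q^{-1}\big).
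\]
Hence $\partial_t(W\varpi_j)\geq W\varpi_j^2$ for $j=1,2$. Integrate by parts in $t$ at fixed $x$. The boundary term at $t_0$ has a favorable sign, so
\[
\int_{t_0}^\infty W\varpi_j^2z^2\,dt\leq2\int_{t_0}^\infty W\varpi_j|zz_t|\,dt .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{energy}
Let $u=\ua+v$, where $|v|+|\partial v|\leq c_0\rho^{-m}$ for $t\geq t_0$. Suppose that $z$ is a Schwartz function on $\{t\geq t_0\}$. For all sufficiently large $M$,
\begin{equation}\label{en}
\sup_{t\geq t_0}\int w|\partial z|^2\,dx+M\iint\frac w\rho\big(|\partial z|^2+\varpi^2z^2\big)\leq\frac CM\iint\rho w\,|g^{\alpha\beta}(u)\partial_\alpha\partial_\beta z|^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $g=g(u)$, and let $V^\alpha=2g^{\alpha\beta}z_\beta z_t-\delta_0^\alpha g(dz,dz)$. Then $V^0\sim|\partial z|^2$. Since $|\partial u|\lesssim\rho^{-1}$,
\begin{equation}\label{div}
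\partial_\alpha(wV^\alpha)=w\big(V^\alpha\partial_\alpha\ln w+2z_tg^{\alpha\beta}\partial_\alpha\partial_\beta z+O(\rho^{-1})|\partial z|^2\big).
\end{equation}
As $d\rho=(2,\omega)$ and $g$ is close to $g(0)$, we have $V^\alpha\rho_\alpha\geq\frac12|\partial z|^2$.

We claim that
\begin{equation}\label{ghost}
-\kappa V^\alpha q_\alpha\geq-C\rho^{-1}|\partial z|^2 .
\end{equation}
Outside $\K$ this holds because $\kappa\lesssim\rho^{-1}$ and $|\partial q|\lesssim1$. In $\K$, write $dz=-z_tn+(0,y)$, where $y_i=z_i+\theta_iz_t$. Using $dq=J^{-1}n$, we compute
\[
-V^\alpha q_\alpha=J^{-1}\big(g(n,n)z_t^2-g^{ij}y_iy_j\big)\geq-CJ^{-1}(|E|+|v|)z_t^2 .
\]
Now \eqref{ghost} follows from Proposition \ref{app}, the bound on $v$, and $\kappa\lesssim\ln\rho$.

By \eqref{dw}, $V^\alpha\partial_\alpha\ln w\geq(M/4-C)\rho^{-1}|\partial z|^2$. Integrate \eqref{div} over $\{t\geq t_1\}$, for each $t_1\geq t_0$. For large $M$ we obtain
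\[
\sup_{t\geq t_0}\int w|\partial z|^2\,dx+M\iint\frac w\rho|\partial z|^2\leq C\iint w|z_t|\,|g^{\alpha\beta}\partial_\alpha\partial_\beta z| .
\]
Young's inequality and Lemma \ref{poin} give \eqref{en}.
\end{proof}

Consequently, any part of $g^{\alpha\beta}\partial_\alpha\partial_\beta z$ that is bounded by $C_1\rho^{-1}(|\partial z|+\varpi|z|)$ can be absorbed into the left side of \eqref{en}. It suffices to take $M$ large depending on $C_1$.

\section{Continuity argument}\label{sec6}

\begin{prop}\label{correct}
There is a continuous seminorm $|\cdot|_*$ on $\Sch$ with the following property. If $F\in\Sch$ and $|F|_*<1$, then there is $v\in\Sch$ such that $u=\ua+v$ satisfies
\begin{equation}\label{veq}
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=R_{app}+F\quad\text{for }t\geq0,\qquad|v|+|\partial v|\leq c_0|F|_*\rho^{-m}.
\end{equation}
The seminorm depends only on the constants in Proposition \ref{app}.
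\end{prop}

\begin{proof}
Assume first that $F$ has compact support. The equation for $v$ is
\begin{equation}\label{veq2}
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta v=F-\big(g^{\alpha\beta}(u)-g^{\alpha\beta}(\ua)\big)\partial_\alpha\partial_\beta\ua .
\end{equation}
We solve it backward, with $v=0$ for large $t$. By the standard local theory \cite[Chapter I]{So}, the solution is smooth and compactly supported. It can be continued as long as the equation stays uniformly hyperbolic and the $C^2$ norm of $v$ stays bounded. Suppose that for $t\geq t_0$,
\begin{equation}\label{boot}
\sum_{j\leq3}|\partial^jv|\leq c_0\rho^{-m}.
\end{equation}
Define
\[
\mathcal N_{k,N}=\sum_{j=1}^{k+1}\sup_{t\geq t_0}\norm{\rho^N\partial^jv(t)}_{L^2(\R^3)}+\sum_{j=0}^{k+1}\norm{\rho^N\partial^jv}_{L^2(\{t\geq t_0\})}.
\]
We claim that each $\mathcal N_{k,N}$ is bounded by a constant times a Schwartz seminorm of $F$, uniformly in $t_0$. For $k\leq5$ the constant does not depend on $F$. For $k\geq6$ it may depend on finitely many seminorms of $F$.

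Let $k=0$. By \eqref{sharp}, the right side of \eqref{veq2} is $F+O(\rho^{-1}\varpi|v|)$. The claim follows from Proposition \ref{energy} and \eqref{wsize}, with $M$ large depending on $N$.

Let $k\geq1$, and differentiate \eqref{veq2} $k$ times. Apart from the principal term, the only terms with $k+1$ derivatives of $v$ are of the form $\partial(g(u))\,\partial^{k+1}v$. These are $O(\rho^{-1}|\partial^{k+1}v|)$. Every other term, except $\partial^kF$, is a polynomially bounded coefficient times a nonempty product of factors $\partial^jv$ with $j\leq k$. In each product, all factors but one have $j\leq k/2+1$.

For $k\leq5$ these lower factors are bounded by \eqref{boot}. For $k\geq6$ we have $k/2+1\leq k-2$, so they are bounded by the case $k-1$ and Sobolev's inequality. Thus
\[
|g^{\alpha\beta}(u)\partial_\alpha\partial_\beta\partial^kv|\leq|\partial^kF|+C_k\rho^{-1}|\partial^{k+1}v|+C_k'\rho^{L_k}\sum_{j\leq k}|\partial^jv| ,
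\]
where only $C_k'$ can depend on $F$. Apply Proposition \ref{energy} to all derivatives of order $k$, and absorb the second term. The third term is controlled by $\mathcal N_{k-1,N'}$ for some $N'$. This proves the claim.

By Sobolev's inequality and $v=-\int_t^\infty v_t\,dt'$,
\[
\sum_{j\leq3}|\partial^jv|\leq C\mathcal N_{4,m+1}\,\rho^{-m}\leq\tfrac12c_0|F|_*\rho^{-m}
\]
for a suitable seminorm $|\cdot|_*$. If $|F|_*<1$, this improves \eqref{boot}. So the solution exists for all $t\geq0$ and satisfies the claimed bounds there.

For general $F$, take compactly supported $F_n\to F$ in $\Sch$. The corresponding solutions are bounded in $\Sch$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{loc}$ to a solution $v\in\Sch$ of \eqref{veq}.
\end{proof}

\begin{prop}\label{uniq}
Suppose that $\ua$ and $\ua+v$ both solve \eqref{qwe} outside a compact set, with $v\in\Sch$. Then $v$ vanishes outside a compact set.
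\end{prop}

\begin{proof}
Subtract the two equations and use \eqref{sharp}. For some $T$,
\[
|g^{\alpha\beta}(\ua)\partial_\alpha\partial_\beta v|\leq C\rho^{-1}\varpi|v|+C\mathbf 1_{\rho\leq T}.
\]
Apply Proposition \ref{energy} with $u=\ua$ and $z=v$. Together with \eqref{wsize}, it gives
\[
\iint\rho^{M-m'-1}|\partial v|^2\leq CT^{M}
\]
for all large $M$, with $C$ independent of $M$. Letting $M\to\infty$ shows that $\partial v=0$ for $\rho>T$. Hence $v=0$ there.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Existence}\label{sec71}
The necessity of \eqref{cond} is Proposition \ref{nec}. Assume \eqref{cond}, and let $X$ be any formal solution; one exists by Proposition \ref{formal}.

Let $F=-\varphi R_{app}$, where $\varphi$ is a cutoff to the exterior of a ball of radius $T$. Since $R_{app}\in\Sch$, we have $|F|_*<1$ for large $T$. Proposition \ref{correct} gives a function $u=\ua+v$ that solves \eqref{qwe} outside a compact set. We have $v\circ\Phi\in S^{-\infty}$. By Lemma \ref{bounds} and Proposition \ref{app}, $(u,h)$ is therefore a regular solution of order $\sigma$. It has scattering data $A$, because $X-X_0\in\X^\sigma$.

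For the last statement of Theorem \ref{main}, let $\sigma=\min\{\gamma,1/2\}$. After multiplying $A$ by a constant we may assume \eqref{cond}. By Remark \ref{unif}, the data $\eps A$ give $|R_{app}|_*\lesssim\eps$, with a seminorm independent of $\eps$. For small $\eps$ we can thus take $F=-R_{app}$. Then $u$ solves \eqref{qwe} for all $t\geq0$, and $|\partial u|\lesssim\eps\rho^{-1}$.

\subsection{Uniqueness}\label{sec72}
Let $(u,h)$ be a regular solution of order $\sigma$ with data $A$. Extend $h$ by $\Ext$. Then $\phi=u\circ\Phi\in S^{-\sigma}$, by (a) of the definition and the observation after \eqref{e4}. Put
\[
\zeta=\Ext\int_r^\tau(J-1)P\,d\tau',\qquad\psi=\phi-\zeta,\qquad\ell=\ln J,\qquad\eta=h|_{q=0}.
\]
Then $\zeta\in S^{-\sigma}$, and $\psi_\tau=P$ in $\K$. By \eqref{asym}, $X=(\psi,\ell,\eta)$ is a profile, and \eqref{derived} returns $h$ and $\phi$. It is a formal solution, by the first paragraph of the proof of Proposition \ref{nec}. Its approximate solution equals $u$ outside a compact set.

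Now take two regular solutions with data $A$, and use the smaller of their orders. By \eqref{compare} and \eqref{derived}, $h'-h-f\in S^{-\delta}(\K)$ for some $f\in C^\infty(\Sp)$. Suppose that $f=0$. Then $X'-X\in\X^\infty$, so $h'-h$ and $\phi'-\phi$ lie in $S^{-\infty}$. All derivatives of $u'$ are polynomially bounded. Hence $u'-u$ and all its derivatives decay faster than every power. Proposition \ref{uniq} gives $u'=u$ outside a compact set. Every $f$ occurs, by Proposition \ref{formal} and Section \ref{sec71}. This proves (ii).

For (i), let $(u',h')$ be a regular solution with data $A$, of any order. By Proposition \ref{formal} and Section \ref{sec71}, there is a solution $(u,h)$ of order $\sigma$ with $h'-h\to0$. As just shown, $u'=u$ near infinity, and $h'-h$ and $\phi'-\phi$ lie in $S^{-\infty}$. So $(u',h')$ has order $\sigma$, and \eqref{asym} follows from Proposition \ref{nec}. This completes the proof of Theorem \ref{main}.

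\subsection{Proof of Theorem \ref{short}}
Let $1/2<\sigma\leq1-\Lambda$ and $\nu=\min\{\gamma,2\sigma\}>1$. The estimates in the theorem are the case $\sigma=1-\Lambda$. Let $(u,h)$ be any regular solution with data $A$, with $h$ extended as in Section \ref{sec72}.

Lemma \ref{bounds}, applied to $X_0$, gives $r^\lambda-1\in S^{1-\sigma,-1}$. By \eqref{asym}, it follows that in $\K$
\begin{equation}\label{taud}
\begin{aligned}
\partial_\tau(h-H)&=J-r^\lambda\in S^{-\sigma}+S^{1-2\sigma,-1},\\
\partial_\tau(\phi-U/r)&=(J-r^\lambda)P+r^\lambda(P+A/r)\in S^{-1-\sigma}+S^{-2\sigma,-1}.
\end{aligned}
\end{equation}
By Lemma \ref{calc}(b), it remains to estimate $\phi-U/r$ and $h-H$ on $q=0$.

Since $P\in S^{-1,-\sigma}$, we have
\[
\xi:=\int_r^\tau\big((J-r^\lambda)P+(r^\lambda-1)(P+A/r)\big)\,d\tau'\in S^{-2\sigma}(\K).
\]
Set $\Psi=\phi-\Ext(U/r+\xi)$. Then $\Psi\in S^{-\sigma}$, and $\Psi_\tau=P+A/r$ in $\K$. Hence $\partial\Psi\in S^{-1-\sigma}$ and $\Box\Psi\in S^{-2-\sigma}$, and Lemma \ref{adv} gives $\Psi=\Box^{-1}\Box\Psi$.

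By \eqref{box} and \eqref{e1}, in $\K$ we have
\[
\Box\Psi=D_iD_i(U/r+\xi)-N_1\mod S^{-\infty},\qquad N_1\in S^{-2-\sigma,-\sigma}.
\]
In $\Oc$ we have $\Box\phi\in S^{-2-2\sigma}$, by \eqref{e4}. To bound $U$, write $Ar^\lambda=A+A(r^\lambda-1)$. Up to logarithms, the second term is $O(r^{1-\sigma}\lra p^{-2\gamma})$, with the corresponding bounds for derivatives. So $U\in S^{0,1-\gamma}+S^{1-\sigma,-1}$ in $\K\cap\{q\leq0\}$. Altogether,
\[
\Box\Psi\in S^{-3,1-\gamma}+S^{-2-\sigma,-\sigma}\qquad\text{in }\{q\leq0\}.
\]
Lemma \ref{adv} gives $\Psi\in S^{-\nu}$ there. Since $\xi=0$ on $q=0$, we conclude that $(\phi-U/r)|_{q=0}\in S^{-\nu}$.

Next, $2D_rH=GU/r$ by the definition of $\lambda$. So \eqref{e3} gives $D_r(h-H)\in S^{-\nu}$ on $q=0$. Therefore
\[
(h-H)|_{q=0}-f(\omega)\in S^{1-\nu}\qquad\text{for some }f\in C^\infty(\Sp).
\]
By Theorem \ref{main}(ii), there is a solution for which $f=0$, and it is unique outside a compact set. For this solution, \eqref{taud} gives the stated estimates.

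For the data $\eps A$, keep $\sigma$ fixed and start from the global solution of Section \ref{sec71}. All the bounds above then carry a factor $\eps$, so $f=O(\eps)$ in $C^\infty(\Sp)$. By Remark \ref{unif}, the formal solution corrected by $-f$ also has $R_{app}=O(\eps)$. As in Section \ref{sec71}, it gives a global solution for small $\eps$. \qed

\begin{thebibliography}{99}

\bibitem{A1} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{A2} S. Alinhac, \emph{An example of blowup at infinity for a quasilinear wave equation}, Ast\'erisque \textbf{284} (2003), 1--91.

\bibitem{C} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, European Mathematical Society, 2007.

\bibitem{DP} Y. Deng and F. Pusateri, \emph{On the global behavior of weak null quasilinear wave equations}, Comm. Pure Appl. Math. \textbf{73} (2020), 1035--1099.

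\bibitem{GV} J. Ginibre and G. Velo, \emph{Long range scattering and modified wave operators for some Hartree type equations II}, arXiv:math/9903073.

\bibitem{HV} P. Hintz and A. Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020).

\bibitem{H} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{KK} I. Kadar and L. Kehrberger, \emph{Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity}, arXiv:2501.09814.

\bibitem{L1} H. Lindblad, \emph{Global solutions of nonlinear wave equations}, Comm. Pure Appl. Math. \textbf{45} (1992), 1063--1096.

\bibitem{L2} H. Lindblad, \emph{Global solutions of quasilinear wave equations}, Amer. J. Math. \textbf{130} (2008), 115--157.

\bibitem{LR} H. Lindblad and I. Rodnianski, \emph{The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 901--906.

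\bibitem{LS1} H. Lindblad and V. Schlue, \emph{Scattering from infinity for semilinear wave equations satisfying the null condition or the weak null condition}, arXiv:1711.00822.

\bibitem{LS2} H. Lindblad and V. Schlue, \emph{Scattering for wave equations with sources close to the lightcone and prescribed radiation fields}, arXiv:2303.10569.

\bibitem{LOY} J. Luk, S.-J. Oh and D. Yu, \emph{Late-time tail for a scalar quasilinear wave equation satisfying the weak null condition}, arXiv:2510.22122.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{So} C. D. Sogge, \emph{Lectures on non-linear wave equations}, second edition, International Press, 2008.

\bibitem{Y1} D. Yu, \emph{Modified wave operators for a scalar quasilinear wave equation satisfying the weak null condition}, Comm. Math. Phys. \textbf{382} (2021); arXiv:2002.05355.

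\bibitem{Y2} D. Yu, \emph{Nontrivial global solutions to some quasilinear wave equations in three space dimensions}, arXiv:2204.12870.

\bibitem{Y3} D. Yu, \emph{Asymptotic completeness for a scalar quasilinear wave equation satisfying the weak null condition}, arXiv:2105.11573.

\bibitem{Y4} D. Yu, \emph{Timelike asymptotics for global solutions to a scalar quasilinear wave equation satisfying the weak null condition}, arXiv:2407.19416.

\end{thebibliography}

\end{document}
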